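# Coexistence preservers without bijectivity or continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every map on a finite-dimensional Hilbert space effect algebra that preserves coexistence in both directions is standard, up to taking complements and changing scalars. Neither bijectivity nor any regularity is assumed, and the result extends to maps defined only on a dense set. In arbitrary dimension, we determine when every effect coexistent with $A$ is coexistent with $B$, and we answer the three open questions of Gehér and Šemrl.

## 1. Introduction

Let $H$ be a complex Hilbert space with $\dim H\ge2$. Put $\mathcal E(H)=\{A:0\le A\le I\}$ and $A^\perp=I-A$. Effects $A,B\in\mathcal E(H)$ are *coexistent*, written $A\sim B$, if $A=E+G$ and $B=F+G$ for some effects $E,F,G$ with $E+F+G\le I$. Put $A^\sim=\{B:B\sim A\}$.

Write $A\approx B$ if $B\in\{A,A^\perp\}$ or both effects are scalar. A *coexistence preserver* is a map $\phi$ such that $A\sim B\iff\phi(A)\sim\phi(B)$ for all $A,B$ in its domain.

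### Previous results

Gehér and Šemrl [GS, Theorems 1.1 and 1.3] proved the following.

- **(GS1)** $A^\sim=B^\sim$ if and only if $A\approx B$.
- **(GS2)** For every *bijective* coexistence preserver $\phi:\mathcal E(H)\to\mathcal E(H)$ there is a unitary or antiunitary $U$ with $\phi(A)\approx UAU^*$ for all $A$.

Mori and Šemrl [MS, Theorem 1.2] showed that in finite dimensions bijectivity can be replaced by *continuity*. In that case $\phi$ is $A\mapsto UAU^*$ or $A\mapsto UA^\perp U^*$. These are the strongest results on coexistence preservers known to me.

### New results

In finite dimensions neither hypothesis is needed.

**Theorem A.** *Let $n\ge2$.*

1. *For every coexistence preserver $\phi:\mathcal E(\mathbb C^n)\to\mathcal E(\mathbb C^n)$ there is a unitary or antiunitary $U$ such that $\phi(A)\approx UAU^*$ for all $A$.*
2. *More generally, let $\mathcal D\subseteq\mathcal E(\mathbb C^n)$ be dense and let $\phi:\mathcal D\to\mathcal E(\mathbb C^n)$ be a coexistence preserver. Then there is a unitary or antiunitary $U$ such that $\phi(A)\approx UAU^*$ for every $A\in\mathcal D$ for which $\mathcal D\cap A^\sim$ is dense in $A^\sim$. This condition is automatic unless both $0$ and $1$ are eigenvalues of $A$.*

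Part 1 contains both the finite-dimensional case of (GS2) and the theorem of Mori and Šemrl. Part 2 applies even to countable families. For example, consider the nonscalar effects with entries in $\mathbb Q(i)$ and spectrum in $(0,1)$. Their coexistence graph has only one realisation on $\mathbb C^n$, up to complements and a unitary or antiunitary operator.

We also strengthen (GS1) in two ways. Here $H$ is arbitrary and need not be separable.

**Theorem B.** *We have $A^\sim\subseteq B^\sim$ if and only if there are $k,l\in\mathbb R$ such that*
$$B=kA+lI\qquad\text{and}\qquad B-B^2\ge k^2(A-A^2).$$
*Moreover, $A^\sim$ is minimal among the sets $C^\sim$, $C\in\mathcal E(H)$, if and only if $0,1\in\sigma(A)$.*

**Theorem C.** *If $A$ and $B$ are coexistent with the same rank-one effects, then $A\approx B$.*

These answer Questions 6.2–6.4 of [GS], where Theorem C and the minimality statement were proved in finite dimensions. The sufficient condition $B\in\operatorname{conv}\{0,I,A,A^\perp\}$ for inclusion given in [GS] is not necessary: take $A=\operatorname{diag}(\frac12,1)$ and $B=\frac12A-\frac18I$.

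### Sharpness of Theorem A

- It fails in infinite dimensions, by $A\mapsto A\oplus0$ and $H\cong H\oplus H$; see also [MS, Proposition 1.1].
- It fails for the target $\mathcal E(\mathbb C^{n+1})$, by $A\mapsto A\oplus g(A)$ with an arbitrary $[0,1]$-valued function $g$.
- Preservation in one direction is insufficient, even for continuous bijections [MS, Proposition 1.3].
- "Dense" cannot be replaced by "nonempty and open", since any two effects below $I/2$ are coexistent.
- The condition on $A$ in part 2 cannot be dropped. Take nontrivial projections $P\not\approx Q$. Fix every effect outside $P^\sim\cup Q^\sim$, add $P$ to this domain, and send $P$ to $Q$.

### Method

A counting argument shows that a preserver cannot lower dimension. We combine this with the fact that two different sets $A^\sim$ cannot share a piece of their boundary inside the effect algebra. This forces continuity, up to complements, on the nonscalar interior effects. Theorem B then yields surjectivity, and (GS2) is applied at the last step.

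## 2. Coexistence sets in arbitrary dimension

Let $\mathbb B$ be the set of self-adjoint contractions on $H$. For $a\in\mathbb B$ put $a_\pm=(1\pm a)/2$. We identify the effect $A$ with $a=2A-1$, so that $A=a_+$ and $A^\perp=a_-$. Let $K_a\subseteq\mathbb B$ correspond to $A^\sim$.

By definition, $C\sim A$ means that $C=M+N$ with $0\le M\le A$ and $0\le N\le A^\perp$. For $T\geq0$, the operator interval $[-T,T]$ equals $T^{1/2}\mathbb BT^{1/2}$. Hence
$$K_a=[-a_+,a_+]+[-a_-,a_-]=\{a_+^{1/2}s_+a_+^{1/2}+a_-^{1/2}s_-a_-^{1/2}:s_+,s_-\in\mathbb B\}.\tag{1}$$

Thus $K_a=K_{-a}=-K_a$ is convex and contains every element of $\mathbb B$ commuting with $a$. A *symmetry* (self-adjoint unitary) lies in $K_a$ only if it commutes with $a$ [GS, Lemma 2.1]. In particular, $K_a=\mathbb B$ exactly when $a$ is scalar. Since $c\in K_a\iff a\in K_c$, convexity also gives
$$b\in\operatorname{conv}\{a,1,-1\}\ \Longrightarrow\ K_a\subseteq K_b.\tag{2}$$

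For vectors $u,v$ and self-adjoint $s$ we have $\operatorname{Re}\langle su,v\rangle=\operatorname{tr}(sX)$, where $X=\frac12(uv^*+vu^*)$. The trace norm of $X$ is $(\|u\|^2\|v\|^2-(\operatorname{Im}\langle u,v\rangle)^2)^{1/2}$. So (1) gives
$$h_a(x,y):=\max_{c\in K_a}\operatorname{Re}\langle cx,y\rangle=\sum_\pm\sqrt{\langle a_\pm x,x\rangle\langle a_\pm y,y\rangle-(\operatorname{Im}\langle a_\pm x,y\rangle)^2}.\tag{3}$$
Also define
$$F_a(x,y)=\sum_\pm\|a_\pm^{1/2}x\|\,\|a_\pm^{1/2}y\|.$$

The next lemma is a form of the duality between coexistence and the CHSH inequality found by Wolf, Pérez-García and Fernández [WPF]. The proof follows their idea.

**Lemma 1.** *A bounded self-adjoint operator $c$ lies in $K_a$ if and only if $|\langle cx,y\rangle|\le F_a(x,y)$ for all $x,y\in H$.*

*Proof.* Necessity follows from (1). For sufficiency, first let $\dim H<\infty$. By separation and continuity it suffices to prove, for every invertible Hermitian $X$, that
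$$\operatorname{tr}(Xc)\le\sum_\pm\|a_\pm^{1/2}Xa_\pm^{1/2}\|_1 .$$

For $\varepsilon>0$ put $T_\pm=a_\pm+\varepsilon$ and
$$W_\pm=T_\pm^{-1/2}\,|T_\pm^{1/2}XT_\pm^{1/2}|\,T_\pm^{-1/2},\qquad R=\frac{W_++W_-}2,\qquad Y=\frac{W_+-W_-}2 .$$
Both $W_+$ and $W_-$ are positive definite and dominate $X$ and $-X$. Hence $-R\le Y\pm X\le R$. Furthermore,
$$\operatorname{tr}R+\operatorname{tr}(Ya)=\sum_\pm\operatorname{tr}(a_\pm W_\pm)\le\sum_\pm\|T_\pm^{1/2}XT_\pm^{1/2}\|_1 .$$
As $\varepsilon$ is arbitrary, it is enough to show that
$$\operatorname{tr}(Xc)\le\operatorname{tr}R+\operatorname{tr}(Ya)\tag{4}$$
whenever $Y+X=R^{1/2}uR^{1/2}$ and $Y-X=R^{1/2}vR^{1/2}$ with $u,v\in\mathbb B$.

Inequality (4) is affine in $(u,v)$, so we may take $u,v$ to be symmetries. By Jordan's lemma they split into common orthogonal blocks of size at most two. We compare the contributions of each block to the two sides of (4).

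For a block of size one, the required inequality follows from $|\langle cx,x\rangle|\le F_a(x,x)=\|x\|^2$ or from $|\langle ax,x\rangle|\le\|x\|^2$.

A block of size two has an orthonormal basis $e_1,e_2$ in which
$$\frac{u+v}2=\cos\theta\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\frac{u-v}2=\sin\theta\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 0\le\theta\le\pi .$$
Put $x=R^{1/2}e_1$ and $y=R^{1/2}e_2$. The contribution to the left side is $2\sin\theta\operatorname{Re}\langle cx,y\rangle$. The contribution to the right side is
$$\sum_\pm\Big((1\pm\cos\theta)\|a_\pm^{1/2}x\|^2+(1\mp\cos\theta)\|a_\pm^{1/2}y\|^2\Big)\ge2\sin\theta\,F_a(x,y).$$
This proves (4).

In general, the hypothesis passes to compressions. For each finite-rank projection $P$ we therefore have $PcP=c_P^++c_P^-$ with $-Pa_\pm P\le c_P^\pm\le Pa_\pm P$. A weak-operator cluster point of $(c_P^+,c_P^-)$ as $P\uparrow I$ gives a decomposition of $c$ as in (1). ∎

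### Proof of Theorem B

For a unit vector $x$ write $A_x=\langle Ax,x\rangle$, and let $\vartheta(t)=\arcsin\sqrt t$. For unit vectors $x,y$,
$$F_a(x,y)=\cos(\vartheta(A_x)-\vartheta(A_y)).$$
Thus $F_a\le F_b$ is equivalent to
$$|\vartheta(B_x)-\vartheta(B_y)|\le|\vartheta(A_x)-\vartheta(A_y)|\qquad(\|x\|=\|y\|=1).\tag{5}$$

By Lemma 1, (5) implies $K_a\subseteq K_b$. Conversely, suppose $K_a\subseteq K_b$. Every symmetry commuting with $a$ then commutes with $b$, so $ab=ba$. Represent $a,b$ as multiplications by real functions on some $L^2$ space. By (3),
$$F_a(x,y)=h_a(|x|,|y|)\le h_b(|x|,|y|)=F_b(x,y).$$
So $A^\sim\subseteq B^\sim$ is equivalent to (5).

The set $\{(A_x,B_x):\|x\|=1\}$ is convex by the Toeplitz–Hausdorff theorem. If (5) holds, it is the graph of a function on the interval $J=\{A_x:\|x\|=1\}$, and this function must be affine. In proving either implication we may therefore assume that $B=g(A)$ with $g(t)=kt+l$.

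If $B$ is scalar, both conditions of the theorem hold, with $k=0$. Otherwise $J$ is nondegenerate, $k\ne0$, and $g$ maps the interior of $J$ into $(0,1)$. Then (5) is equivalent to $|(\vartheta\circ g)'|\le\vartheta'$ on the interior of $J$, that is, to
$$g(t)(1-g(t))-k^2t(1-t)\ge0\qquad(t\in J).$$
The left side is affine in $t$. Hence this is equivalent to $B-B^2\ge k^2(A-A^2)$.

For the last assertion, let $0,1\in\sigma(A)$ and $C^\sim\subseteq A^\sim$. Then $A=g(C)$ for an affine $g$ of slope $k\ne0$, and $A-A^2\ge k^2(C-C^2)$. The points $g^{-1}(0),g^{-1}(1)\in\sigma(C)$ must be zeros of $t-t^2$. Thus $A\in\{C,C^\perp\}$, and $A^\sim$ is minimal.

Conversely, $A^\sim$ is not minimal if $A$ is scalar. If $A$ is nonscalar and $1\notin\sigma(A)$, then $(A/\|A\|)^\sim\subseteq A^\sim$ by the first assertion, and the inclusion is strict by (GS1). If $0\notin\sigma(A)$, apply this to $A^\perp$. ∎

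### Proof of Theorem C

For $T\ge0$ and $x\ne0$ let $\lambda_T(x)=\max\{t\ge0:t\,xx^*\le T\}$. By the Busch–Gudder theorem [BG, Theorem 4], $\lambda_T$ vanishes outside $D_T=\operatorname{ran}T^{1/2}$. On $D_T\setminus\{0\}$ it equals $1/p_T$, where $p_T(x)=\|T^{-1/2}x\|^2$ is a positive definite Hermitian form on $D_T$.

Clearly $\lambda_{rT}=r\lambda_T$ for $r\ge0$. Also $\lambda_T$ determines $T$, because $\langle Ty,y\rangle=\max_x\lambda_T(x)|\langle x,y\rangle|^2$ (take $x=Ty$ if $Ty\neq0$).

*Claim.* If $T_1,\dots,T_m\ge0$ are nonzero and pairwise nonproportional, then the functions $\lambda_{T_i}$ are linearly independent.

Suppose that $\sum\gamma_i\lambda_{T_i}=0$, where we may assume that all $\gamma_i\ne0$. Let $D$ be maximal under inclusion among the $D_{T_i}$. The forms $p_{T_i}$ with $D_{T_i}=D$ are pairwise nonproportional. Choose a nonzero finite-dimensional subspace $M\subseteq D$ on which they remain so, and which is contained in no $D_{T_j}\ne D$. Outside finitely many proper subspaces of $M$ we have
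$$\sum_{i:\,D_{T_i}=D}\gamma_i/p_{T_i}=0 .$$
A positive definite quadratic form in at least two real variables is irreducible over $\mathbb R$. Clearing denominators therefore contradicts unique factorisation. This proves the claim.

For a unit vector $x$ and $0<t\le1$, the decomposition preceding (1) gives
$$t\,xx^*\sim A\iff t\le\lambda_A(x)+\lambda_{A^\perp}(x),\tag{6}$$
as in [GS, Corollary 2.7]. The sum on the right is at most $1$. So the hypothesis of Theorem C says that $\lambda_A+\lambda_{A^\perp}=\lambda_B+\lambda_{B^\perp}$.

For a scalar effect this sum is $\lambda_I$. For nonscalar $A$, the operators $A,A^\perp,I$ are nonzero and pairwise nonproportional. By the claim, either both effects are scalar or $\{A,A^\perp\}=\{B,B^\perp\}$. ∎

## 3. The boundary of a coexistence set

From now on $H=\mathbb C^n$. Let $V$ be the real space of Hermitian matrices, of dimension $d=n^2\ge4$. Interiors and boundaries are taken in $V$ unless stated otherwise. We use standard facts on semialgebraic sets from [BCR]: quantifier elimination, dimension theory, and smoothness of semialgebraic functions outside a set of smaller dimension. Put
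$$\Omega=\{a\in V:\|a\|<1,\ a\notin\mathbb R1\},\qquad\mathcal M=\{a\in\mathbb B:1,-1\in\sigma(a)\}.$$

We record four elementary facts.

**(F1)** By (1), coexistence is a closed semialgebraic relation, and $a\mapsto K_a$ is continuous in the Hausdorff metric. By convexity, if $a_j\to a$ and $c\notin\partial K_a$, then $c\in K_{a_j}\iff c\in K_a$ for all large $j$.

**(F2)** If $a\notin\mathcal M$, one of $a_\pm$ is invertible. By Lemma 1, $K_a$ is then the unit ball of the norm
$$\rho_a(c)=\max_{\|x\|=\|y\|=1}\frac{|\langle cx,y\rangle|}{F_a(x,y)},$$
which is continuous and semialgebraic in $(a,c)$. If $a\in\mathcal M$, take eigenvectors $x,y$ for $1,-1$. Then $\langle cx,y\rangle=0$ for all $c\in K_a$, so $\dim K_a\le d-2$.

**(F3)** The set $K_a\cap\Omega$ is dense in $K_a$, since $K_a$ is convex and contains both $0$ and a nonscalar element.

**(F4)** The map $(v,\alpha,\beta)\mapsto\alpha v+\beta$ is a homeomorphism
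$$\mathcal M\times\{(\alpha,\beta):\alpha>0,\ \alpha+|\beta|<1\}\longrightarrow\Omega .$$
The set $\mathcal M$ parametrises the rays in $V/\mathbb R1$, so it is homeomorphic to $S^{d-2}$. In particular, $\Omega$ is connected and simply connected.

Let $\Sigma_a=K_a\cap\overline{\mathbb B\setminus K_a}$ be the boundary of $K_a$ relative to $\mathbb B$.

**Lemma 2.** *If $a,b\in\mathbb B$ and $\dim(\Sigma_a\cap\Sigma_b)\ge d-1$, then $a$ is nonscalar and $b=\pm a$.*

*Proof.* Neither $a$ nor $b$ is scalar, since $\Sigma_a,\Sigma_b\neq\emptyset$. Neither lies in $\mathcal M$, by (F2). Replacing $a$ by $-a$ if necessary, assume that $a_-$ is invertible.

The semialgebraic cone $\mathbb R_{>0}(\Sigma_a\cap\Sigma_b)$ has dimension $d$. Its interior $O$ is a nonempty open cone on which $\rho_a=\rho_b$, so $K_a\cap O=K_b\cap O$. Since $O$ meets $\Sigma_a$, it meets $\mathbb B\setminus K_a$. Rescaling gives $c\in O$ with $\|c\|<1=\rho_a(c)$.

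*A supporting functional at $c$.* Choose unit vectors $x,y_0$ with $\langle cx,y_0\rangle=F_a(x,y_0)$. Write $c$ as in (1), and put $u_\pm=a_\pm^{1/2}x$ and $v_\pm=a_\pm^{1/2}y_0$. For each sign,
$$\langle s_\pm u_\pm,v_\pm\rangle=\|u_\pm\|\,\|v_\pm\|.\tag{7}$$
Thus $s_\pm$ interchanges the normalised vectors $\hat u_\pm$ and $\hat v_\pm$ whenever both are defined.

Since $F_a(x,y_0)\le\|c\|<1$, we have $\langle ax,x\rangle\ne\langle ay_0,y_0\rangle$. So $x,y_0$ are linearly independent, and hence so are $u_-,v_-$. After interchanging $x$ and $y_0$ if necessary, we also have $v_+\ne0$.

We claim that either $u_+=0$ or $u_+,v_+$ are independent. Otherwise $s_+$ acts on the line $\mathbb Cu_+=\mathbb Cv_+$ as a scalar $\epsilon=\pm1$. Choose a nonzero $z\in\operatorname{span}(x,y_0)$ with $a_-^{1/2}z=\hat u_-+\epsilon\hat v_-$. Then $cz=\epsilon a_+z+\epsilon a_-z=\epsilon z$, contradicting $\|c\|<1$.

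*Perturbing the functional.* Put
$$X_\pm(y)=\tfrac12a_\pm^{1/2}(xy^*+yx^*)a_\pm^{1/2}.$$
By the claim, for $y$ near $y_0$ each of these operators either vanishes identically or has exactly one positive and one negative eigenvalue. In the latter case the two eigenlines depend continuously on $y$. An element $s\in\mathbb B$ maximises $\operatorname{tr}(sX_\pm(y))$ exactly when it acts on these lines as $1$ and $-1$, respectively.

By (7), $s_\pm$ is a maximiser for $y_0$. Conjugating it by a unitary close to $1$ gives a maximiser for $y$. Hence, for all $y$ near $y_0$, the functional $e\mapsto\operatorname{Re}\langle ex,y\rangle$ attains its maximum over $K_a$ at a point of $O$. This point is a local, hence global, maximiser over the convex set $K_b$. Therefore $h_a(x,y)=h_b(x,y)$.

*Recovering $a$.* By (3), on an open set of vectors $y$ we now have
$$\sqrt{q_{a_+}}+\sqrt{q_{a_-}}=\sqrt{q_{b_+}}+\sqrt{q_{b_-}},\tag{8}$$
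where
$$q_T(y)=\langle Tx,x\rangle\langle Ty,y\rangle-(\operatorname{Im}\langle Tx,y\rangle)^2 .$$
The real quadratic form $q=q_{a_-}$ has kernel $i\mathbb Rx$. Its rank is $2n-1\ge3$, so it is irreducible.

If $T\ge0$ and $q_T=r^2q$ with $r>0$, then $T=ra_-$. Indeed, evaluation at $x$ gives $\langle Tx,x\rangle=r\langle a_-x,x\rangle>0$. The polar form of $q_T$ at $(x,y)$ is $\langle Tx,x\rangle\operatorname{Re}\langle Tx,y\rangle$, which gives $Tx=ra_-x$. The definition of $q_T$ then gives $T=ra_-$.

Shrink the open set to a ball on which every nonzero form in (8) is positive, so that its square root is analytic. Square roots of elements of distinct square classes of the rational function field $\mathbb R(y)$ are linearly independent over that field (Kummer theory). By unique factorisation, the only quadratic forms in the square class of $q$ are its positive multiples. Hence the terms of (8) that are positive multiples of $\sqrt q$ must balance separately.

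Since $a$ is nonscalar, the only such term on the left is $\sqrt q$ itself. Since $b$ is nonscalar, there is at most one such term on the right. Thus $q\in\{q_{b_+},q_{b_-}\}$, so $a_-\in\{b_+,b_-\}$ and $b=\pm a$. ∎

## 4. Proof of Theorem A

It suffices to prove part 2. Until Step 5 we assume that $\mathcal D$ is a dense subset of $\Omega$. In our coordinates, $\phi:\mathcal D\to\mathbb B$ satisfies $e\in K_a\iff\phi(e)\in K_{\phi(a)}$ for $a,e\in\mathcal D$.

Call $(a,a')\in\mathbb B\times\mathbb B$ *matched* if there is a closed nowhere dense set $N\subseteq V$ such that
$$e\in K_a\iff\phi(e)\in K_{a'}\qquad(e\in\mathcal D\setminus N).$$
In particular, $(e,\pm\phi(e))$ is matched for every $e\in\mathcal D$.

We use the following bound of Basu, Pollack and Roy [BPR]. On a fixed real algebraic set of dimension $p$, any $s$ polynomials of bounded degree realise $O(s^p)$ sign patterns.

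**Lemma 3.** *Let $S\subseteq\Omega$ be a semialgebraic topological manifold of dimension $m\ge1$. Let $Z\subseteq\mathbb B$ be semialgebraic with $\dim Z<m$. Then*
$$\{a\in S:(a,a')\text{ is matched for some }a'\in Z\}$$
*is nowhere dense in $S$.*

*Proof.* Suppose this set is dense in a nonempty relatively open set $S_0\subseteq S$, which we may take to be semialgebraic. For unit vectors $x$, consider the rational functions
$$\ell_x(a)=\lambda_{a_+}(x)+\lambda_{a_-}(x)=\langle a_+^{-1}x,x\rangle^{-1}+\langle a_-^{-1}x,x\rangle^{-1}\in(0,1]$$
on $\Omega$. By Theorem C they determine $a$ up to sign. Finitely many of them already do so, by the Hilbert basis theorem applied to the numerators of $\ell_x(a)-\ell_x(b)$.

These finitely many functions define a semialgebraic map on $S_0$ with finite fibres, so its image has dimension $m$. Some projection of that image onto $m$ coordinates has nonempty interior. Thus, for suitable $x_1,\dots,x_m$, the set $(\ell_{x_1},\dots,\ell_{x_m})(S_0)$ contains an open box.

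Cut the $i$th side of the box into $r$ intervals at points $t_{i1},\dots,t_{i,r-1}$. Each of the $r^m$ open cells has a nonempty open preimage in $S_0$. In each preimage select a point $a$ matched with some $a'\in Z$. By (6), any two of the selected sets $K_a$ are distinguished by one of the $m(r-1)$ test elements $c=2t_{ij}x_ix_i^*-1$.

Fix a test element $c$. For $\tau<1$ close to $1$, the point $\tau c$ is interior to each selected $K_a$ containing $c$ and lies outside all the others. We can therefore replace $c$ by an element $e\in\mathcal D$ near $\tau c$ without changing any of these memberships. We may also choose $e$ outside the finitely many nowhere dense sets belonging to the selected matched pairs.

It follows that the $r^m$ selected points $a'\in Z$ have distinct membership patterns with respect to at most $mr$ sets $K_{\phi(e)}$. By quantifier elimination, each such set is described by the signs of a bounded number of polynomials of bounded degree. The Zariski closure of $Z$ has dimension at most $m-1$. The bound of [BPR] gives $r^m=O(r^{m-1})$ as $r\to\infty$, a contradiction. ∎

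### Step 1. Closing the graph

Let $\Gamma\subseteq\mathbb B\times\mathbb B$ be the closure of $\{(e,\pm\phi(e)):e\in\mathcal D\}$. It is compact. For every $a\in\mathbb B$, the fibre $\Gamma(a)=\{a':(a,a')\in\Gamma\}$ is nonempty and invariant under change of sign.

*Every $(a,a')\in\Gamma$ is matched.* Apply Lemma 3 with $S=\Omega$ and $Z=\partial K_{a'}$. Outside a nowhere dense set, every $e\in\mathcal D$ satisfies both $e\notin\partial K_a$ and $\phi(e)\notin\partial K_{a'}$. Choose $a_j\in\mathcal D$ and signs with $(a_j,\pm\phi(a_j))\to(a,a')$. For such $e$ and large $j$, (F1) gives
$$e\in K_a\iff e\in K_{a_j}\iff\phi(e)\in K_{\phi(a_j)}\iff\phi(e)\in K_{a'} .$$

For $a\in\Omega$, the set $K_a$ is the closure of its interior. So $(\mathcal D\setminus N)\cap K_a$ is dense in $K_a$ for every nowhere dense $N$. Consequently,
$$(a,a'),(b,b')\in\Gamma,\quad a\in\Omega,\quad K_{a'}\subseteq K_{b'}\quad\Longrightarrow\quad K_a\subseteq K_b.\tag{9}$$

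### Step 2. Automatic continuity

We show that for every $b\in\Omega$ there is a nonscalar $b'$ with $\Gamma(b)=\{\pm b'\}$.

Call $c\in\Omega$ *good* if $\operatorname{dist}(c',\Gamma(e))\to0$ as $e\to c$, for every $c'\in\Gamma(c)$. The good points are comeagre in $\Omega$, by Fort's classical argument. Indeed, for each closed ball $W\subseteq V$ with rational centre and radius, the set $\{e:\Gamma(e)\cap W\ne\emptyset\}$ is closed. A point of $\Omega$ on the boundary of none of these countably many sets is good. Note also that $c$ is good whenever $\Gamma(c)=\{\pm c'\}$, by compactness of $\Gamma$.

For $b\in\Omega$ put $S_b=\{c:\rho_b(c)=1,\ \|c\|<1\}$. This semialgebraic set is relatively open in the topological sphere $\partial K_b$. It is nonempty because $K_b\ne\mathbb B$, and it lies in $\Omega$ because $\rho_b(1)=1$.

*If $c\in S_b$ is good and $b'\in\Gamma(b)$, then $\Gamma(c)\subseteq\Sigma_{b'}$.* Let $N$ belong to the matched pair $(b,b')$, and consider the open sets
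$$O_1=\operatorname{int}K_b\setminus N,\qquad O_2=\operatorname{int}\mathbb B\setminus(K_b\cup N).$$
The fibres of $\Gamma$ over $O_1$ lie in $K_{b'}$, and those over $O_2$ lie in $\overline{\mathbb B\setminus K_{b'}}$. The assertion follows because $c$ is good and lies in $\overline{O_1}\cap\overline{O_2}$.

Call $b\in\Omega$ *exceptional* if the good points of $S_b$ are nowhere dense in $S_b$. Suppose $b$ is not exceptional, and let $b',b''\in\Gamma(b)$. Every good point of $S_b$ is matched with a point of $\Sigma_{b'}\cap\Sigma_{b''}$. By Lemma 3 this intersection has dimension at least $d-1$. By Lemma 2, $b'$ is nonscalar and $b''=\pm b'$. In particular, every nonexceptional point is good.

It remains to exclude exceptional points. Suppose $b$ is exceptional. Then some nonempty relatively open subset of $S_b$ contains no good point, so all its points are exceptional. Choose an injective continuous semialgebraic path $c(t)$, $0<t<1$, in this subset.

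Let $\mathbb S$ be the Euclidean unit sphere of $V$, and put $r(t,u)=1/\rho_{c(t)}(u)$ for $u\in\mathbb S$. By (GS1), $K_{c(t)}$ is not constant. Hence there are $t_1<t_2$ such that $r(t_1,u)\ne r(t_2,u)$ on a nonempty open set of $u$.

The function $r$ is continuous and semialgebraic, so it is $C^1$ outside a closed semialgebraic set of dimension at most $d-1$. For a dense set of $u$, the segment $(0,1)\times\{u\}$ meets that set in finitely many points. Therefore $\partial_tr\ne0$ at some point near which $r$ is $C^1$.

It follows that $\Psi(t,u)=r(t,u)u$ is a diffeomorphism from some nonempty open product $J\times Y\subseteq(0,1)\times\mathbb S$ onto an open subset of $V$. This subset lies in $\mathbb B$, hence in $\operatorname{int}\mathbb B$. Thus, for each $t\in J$, the map $\Psi(t,\cdot)$ is a homeomorphism of $Y$ onto a relatively open subset of $S_{c(t)}$.

The preimage of the good points under $\Psi$ is comeagre in $J\times Y$. By the Kuratowski–Ulam theorem [K, Theorem 8.41], its section at some $t$ is comeagre in $Y$. Then $c(t)$ is not exceptional, a contradiction.

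### Step 3. Automatic surjectivity

By Step 2 and compactness, $b\mapsto\Gamma(b)$ is a continuous map $\Omega\to(V\setminus\{0\})/\pm$. Since $\Omega$ is simply connected, it lifts to a continuous map $f:\Omega\to\mathbb B$ with $\Gamma(b)=\{\pm f(b)\}$.

By (9) and (GS1), $f(a)=f(b)$ implies $a=\pm b$. So $f$ is locally injective. By invariance of domain it is open and a local homeomorphism. Its values are nonscalar, and hence $f(\Omega)\subseteq\Omega$.

For $(a,a')\in\Gamma$, the relatively closed subsets $\Omega\cap K_a$ and $f^{-1}(K_{a'})$ of $\Omega$ agree on a dense set, by Step 1. They therefore have the same interior:
$$\Omega\cap\operatorname{int}K_a=f^{-1}(\operatorname{int}K_{a'}).\tag{10}$$

Let $\pi:\Omega\to\mathcal M$ be the projection given by (F4), and call its fibres *leaves*. The leaf $L_v=\pi^{-1}(v)$ is the open triangle with vertices $v,1,-1$. It is a connected component of $\Omega\cap\operatorname{span}(1,v)$.

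*(a) The map $f$ sends each leaf onto a relatively open subset of a leaf.*

Fix $a\in\Omega$, and let $g$ be a local inverse of $f$ with $g(f(a))=a$. Choose $\varepsilon>0$ such that $e'=(1+\varepsilon)f(a)$ lies in the domain of $g$. Every $b'$ close to $f(a)$ in the leaf of $f(a)$ belongs to $\operatorname{conv}\{e',1,-1\}$. By (2) and (9), $K_{g(e')}\subseteq K_{g(b')}$. Theorem B gives $g(b')\in\operatorname{span}(1,g(e'))$.

Taking $b'=f(a)$ shows that this plane is $\operatorname{span}(1,a)$. By invariance of domain in the plane, $g$ maps a neighbourhood of $f(a)$ in its leaf onto a neighbourhood of $a$ in its leaf. Since leaves are connected, (a) follows.

The set $\pi(f(\Omega))=\pi(f(\frac12\mathcal M))$ is now both open and compact, so it equals $\mathcal M$. Fix any $v'\in\mathcal M$, and choose $v\in\mathcal M$ with $f(L_v)\subseteq L_{v'}$.

*(b) We have $f(tv)\to v'$ as $t\uparrow1$. In particular, $\mathcal M\subseteq\overline{f(\Omega)}$.*

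Let $w$ be a cluster point. Then $(v,w)\in\Gamma$ and $w\in\overline{L_{v'}}$. So $w$ commutes with $f(v/2)$, and $K_w$ meets the open set $f(\Omega)$.

If $K_w$ had nonempty interior, then by convexity its interior would meet $f(\Omega)$. By (10), $K_v$ would have nonempty interior, contrary to (F2). Therefore $w\in\mathcal M\cap\overline{L_{v'}}=\{v'\}$.

*(c) The set $f(L_v)$ is closed in $L_{v'}$.*

Let $b_j\in L_v$ and $f(b_j)\to b'\in L_{v'}$. Passing to a subsequence, assume that $b_j\to b\in\overline{L_v}$. Then $(b,b')\in\Gamma$.

If $b$ were scalar, (10) would give $f(\Omega)\subseteq K_{b'}$. By (b), $K_{b'}$ would contain $\mathcal M$, and hence every symmetry. This is impossible because $b'$ is nonscalar. Thus $b$ is nonscalar.

By (b), $b'\in\operatorname{conv}\{f(tv),1,-1\}$ for some $t\in(0,1)$. By (2) and (9), $K_{tv}\subseteq K_b$. Theorem B now gives $1-b^2\ge k^2(1-t^2v^2)$, with $k\ne0$ because $b$ is nonscalar. Hence $\|b\|<1$. So $b\in L_v$ and $b'=f(b)$, which proves (c).

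By (a), (c) and connectedness, $f(L_v)=L_{v'}$. Since $v'$ was arbitrary, $f(\Omega)=\Omega$.

### Step 4. Reduction to a bijection

We claim that
$$\Omega\cap K_a=f^{-1}(K_{a'})\qquad\text{for all }(a,a')\in\Gamma.\tag{11}$$
For $a\in\Omega$ this follows by taking closures in (10), since $f$ is continuous and open and both convex sets have nonempty interior.

In general, choose $a_j\in\Omega$ and signs with $(a_j,\pm f(a_j))\to(a,a')$. If $c\in\Omega\cap K_a$, then (F1) gives $c_j\in K_{a_j}$ with $c_j\to c$. For large $j$ we have $f(c_j)\in K_{f(a_j)}$, so $f(c)\in K_{a'}$.

Conversely, let $c\in\Omega$ with $f(c)\in K_{a'}$. Choose $c_j'\in K_{f(a_j)}$ with $c_j'\to f(c)$. A local inverse of $f$ gives $c_j\to c$ with $f(c_j)=c_j'$. Then $c_j\in K_{a_j}$, so $c\in K_a$. This proves (11).

Both coordinate projections of $\Gamma$ are onto $\mathbb B$, since they are compact and contain $\Omega$. For $(a,a'),(b,b')\in\Gamma$, (11), (F3) and the surjectivity of $f$ give
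$$K_a=K_b\iff K_{a'}=K_{b'},\qquad K_a=\mathbb B\iff K_{a'}=\mathbb B .$$
By (GS1), $\Gamma$ induces a permutation of the $\approx$-classes that fixes the scalar class.

This permutation preserves coexistence in both directions. Indeed, fix $(a,a')\in\Gamma$. By (11), $f$ maps $\Omega\cap K_a$ onto $\Omega\cap K_{a'}$. By (F3) and compactness, $\Gamma\cap(K_a\times K_{a'})$ projects onto both $K_a$ and $K_{a'}$. So the permutation carries the classes contained in $K_a$ exactly onto those contained in $K_{a'}$.

Every nonscalar class has two elements. Hence the permutation is induced by a bijection $\psi:\mathbb B\to\mathbb B$, which is a coexistence preserver. By (GS2) there is a unitary or antiunitary $U$ such that
$$\phi(e)\approx\psi(e)\approx UeU^*\qquad(e\in\mathcal D).$$

### Step 5. General domains

Now let $\mathcal D\subseteq\mathbb B$ be any dense set. Apply the above to $\mathcal D_0=\mathcal D\cap\Omega$. After conjugating by $U^*$, we may assume that $\phi(e)=\pm e$ on $\mathcal D_0$. For every $a\in\mathcal D$ we then have
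$$K_a\cap\mathcal D_0=K_{\phi(a)}\cap\mathcal D_0 .$$

Suppose that $\mathcal D\cap K_a$ is dense in $K_a$. By (F2) this is automatic if $a\notin\mathcal M$. By (F3), $\mathcal D_0\cap K_a$ is also dense in $K_a$, so $K_a\subseteq K_{\phi(a)}$.

If $\phi(a)\notin\mathcal M$, the reverse inclusion follows in the same way. If $\phi(a)\in\mathcal M$, equality follows from the minimality statement of Theorem B. In both cases $K_{\phi(a)}=K_a$, and (GS1) gives $\phi(a)\approx a$. This completes the proof of Theorem A. ∎
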